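\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pd}{\check{\mathbb{P}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Morphisms of arrangement complements and nets]{Morphisms of arrangement complements\\ and the structure of nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

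\begin{abstract}
In a linear system of hypersurfaces, the members that are unions of hyperplanes form a locus whose degree we bound in terms of the dimension of the system alone. This extends the theorem of Pereira and Yuzvinsky from pencils to all linear systems. We deduce that the target of a non-linear dominant morphism from an arrangement complement to a line arrangement complement is dual to a subset of a cubic, up to $59$ lines. We also show that every complex $3$-net with a proper quotient of order at least $250$ belongs to one of the two known infinite families.
\end{abstract}

\maketitle

\section{Introduction}

Much of the topology of the complement
\[
U(\A):=\PP^n\setminus\bigcup_{H\in\A}H
\]
of a complex hyperplane arrangement is governed by its morphisms to other arrangement complements. The recent theorem of Aprodu, Farkas, Raicu and Suciu \cite{AFRS} is a case in point. It expresses the Chen ranks of the arrangement group, in all degrees at least $\max\{2,|\A|-1\}$, through the numbers of resonance components of each dimension. By Falk and Yuzvinsky \cite{FY}, these components correspond to multinets, that is, to morphisms with connected general fiber from $U(\A)$ onto the complement of $k\ge3$ points in $\PP^1$. To make the formula fully explicit, one has to know which morphisms exist.

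Call a hypersurface \emph{completely reducible} if it is supported on a union of hyperplanes. For a linear system $\Lambda$, let
\[
\Sigma(\Lambda)\subseteq\Lambda
\]
be the closed set of its completely reducible members. Let $\BB$ be an arrangement in $\PP^r$. A dominant morphism $U(\A)\to U(\BB)$ is given by an $r$-dimensional linear system $\Lambda$ without fixed part, and $\Lambda$ is identified with the dual space $\Pd^r$. Every hyperplane of $\BB$ pulls back to a divisor supported on $\A$, so that
\begin{equation}\label{eq:BinSigma}
\BB\subseteq\Sigma(\Lambda).
\end{equation}

For $r=1$ there is a basic finiteness theorem. A pencil of degree at least two with irreducible general member has at most five completely reducible members \cite{LY,PY}, and in fact at most four \cite{St,Yu09}. Neither the degree nor the number of variables enters this bound, whereas the number of members that are merely reducible can grow with the degree \cite{Ru}. The extensions in \cite{CL,Sul} again concern pencils. Our first result holds for every linear system.

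\begin{theorem}\label{thm:bezout}
Let $\Lambda$ be a linear system of dimension $r\ge1$ on $\PP^n$, of any degree.
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=2pt]
\item The degrees of the irreducible components of $\Sigma(\Lambda)$ add up to at most $(6r)^{3^r}$.
\item If $r\ge2$ and some member of $\Lambda$ is reduced and contains no hyperplane, then $\Sigma(\Lambda)$ lies on a hypersurface of degree at most $6r-2$.
\item Let $T\subseteq\Sigma(\Lambda)$ be an irreducible closed subvariety of degree $\delta$. There are a fixed effective divisor $F_T$ and a curve $\Delta_T\subseteq\Pd^n$ of degree at most $\delta$, both possibly empty, with the following property. Every member of $T$ is the sum of $F_T$, of hyperplanes belonging to $\Delta_T$, and of at most $\delta$ further hyperplanes. No further hyperplanes are needed if $\dim T\le1$.
\end{enumerate}
\end{theorem}

By \eqref{eq:BinSigma} and Bertini's theorem, part (2) is a rigidity statement. If $r\ge2$ and $\BB\subset\Pd^r$ lies on no hypersurface of degree $6r-2$, then every dominant morphism from any arrangement complement to $U(\BB)$ is linear. For $r=2$ we can describe the non-linear morphisms.

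\begin{theorem}\label{thm:morphisms}
Let $\varphi\colon\PP^n\dashrightarrow\PP^2$ be a dominant rational map, given by a linear system $\Lambda$ of degree $d\ge2$ without fixed part.
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=2pt]
\item The locus $\Sigma(\Lambda)$ consists of a reduced curve $\Gamma$ of degree $k\le3$, possibly empty, and of at most $59$ further points.
\item There are a curve $\Delta\subseteq\Pd^n$ of degree $k$ and a rational map $g\colon\Delta\dashrightarrow\Gamma$ such that $\varphi$ maps a general hyperplane $H\in\Delta$ into the line $g(H)$. If $k\ge2$, then $g$ determines $\varphi$.
\item If $k=3$, then $\Delta$ is a plane cubic, $g$ takes general collinear triples to collinear triples, and $\varphi$ factors through a linear projection to a plane.
\end{enumerate}
In particular, if $U(\A)\to U(\BB)$ is a non-linear dominant morphism to the complement of a line arrangement, then all but $59$ lines of $\BB$ are dual to points of a cubic.
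\end{theorem}

The case $k=3$ occurs in every degree. One may take for $g$ an isogeny of smooth cubics, or for $\varphi$ the map $[x^d:y^d:z^d]$. Maps of this kind were studied by Dabija and Jonsson \cite{DJ}, who start from a curve of lines preserved by an endomorphism of $\PP^2$. In Theorem~\ref{thm:morphisms} such a curve is produced from finitely many lines, whose number does not depend on $d$.

These results have consequences for $r=1$. The main open problem there is to classify $3$-nets, each of which realizes a Latin square by lines; see \S\ref{sec:nets}. Two infinite families are known. A net is \emph{algebraic} if its lines are dual to points of a cubic \cite{Yu04}. It is \emph{tetrahedral} if, for some linear forms $\ell_1,\dots,\ell_4$, its three classes have equations
\begin{equation}\label{eq:tetra}
(\ell_1^N-\ell_2^N)(\ell_3^N-\ell_4^N),\qquad
(\ell_1^N-\ell_3^N)(\ell_2^N-\ell_4^N),\qquad
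(\ell_1^N-\ell_4^N)(\ell_2^N-\ell_3^N);
\end{equation}
see \cite{PY}. Korchm\'aros, Nagy and Pace \cite{KNP} classified the nets whose Latin square is the table of a group. Nets of small order that come from no group were found by Stipins and Urz\'ua \cite{St,Ur}. The next theorem assumes no form of associativity.

\begin{theorem}\label{thm:nets}
A $3$-net in the complex projective plane that has a proper quotient of order at least $250$ is algebraic or tetrahedral.
\end{theorem}

This falls short of a complete classification. We prove nothing about nets all of whose proper quotients are small, such as those realizing simple quasigroups. Nor do we improve the range of degrees in the Chen ranks formula. We make no claim that the constants above are optimal.

The proofs rest on three observations. The first, already used for pencils in \cite{PY,St,Yu09}, is that the linear factors of a ternary form divide its Hessian. It produces on $\Lambda$ a hypersurface of degree less than $6d$ with multiplicity at least $d$ along $\Sigma(\Lambda)$. The second is that, by the theorem of Waldschmidt and Skoda, only the ratio of these two numbers matters. This removes the dependence on $d$ and makes an induction on dimension possible. The third is that a quotient of a net is itself realized by a configuration of points, namely by the products of the lines in each block. These points lie in $\Sigma(\Lambda)$ for a linear system $\Lambda$ of dimension two or three.

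\section{Preliminaries}

We work over $\C$. The space of forms of degree $e$ on $\PP^n$ is denoted by $S_e$. For $G\in S_e$, let $\lambda(G)$ be the number of linear factors of $G$, counted with multiplicity. We set $\lambda(G)=e$ if $G=0$.

\subsection{Points of high multiplicity}

The first assertion below is due to Waldschmidt and Skoda \cite{Wa,Sk}. The second is due to Chudnovsky for $m=2$ and to Esnault and Viehweg \cite{EV} in general.

\begin{theorem}\label{thm:WS}
Let $Z\subseteq\PP^m$ be non-empty. Suppose that a non-zero form of degree $N$ vanishes to order at least $k\ge1$ at each point of $Z$. Then $Z$ lies on a hypersurface of degree at most $mN/k$. If $m\ge2$, it lies on one of degree at most $mN/k-1$.
\end{theorem}

The cited statements are for finite $Z$. The general case follows, because in a given degree the forms vanishing on $Z$ are those vanishing on a suitable finite subset.

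\subsection{Nets and their quotients}\label{sec:nets}

\begin{definition}
A \emph{$3$-net of order $d$} is an arrangement in $\PP^2$ partitioned into three classes of $d$ lines, such that the intersection of two lines from different classes lies on exactly one line of each class. These intersections are the \emph{base points}.

A \emph{quotient of order $q$} is a partition of each class into $q$ non-empty \emph{blocks}, such that for the three lines through a base point, the blocks of any two determine the block of the third. It is \emph{proper} if $q<d$.
\end{definition}

For example, each homomorphic image of a quasigroup coordinatizing the net gives a quotient. Let $A,B,C$ be the blocks of the three lines through a base point. Each line of $A$ matches $B$ bijectively with $C$, and likewise after permuting the letters. Hence all blocks have the same size $s=d/q$, and $A\cup B\cup C$ is a $3$-net of order $s$.

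\begin{definition}
A \emph{dual net of order $q$} in a projective space $\PP(E)$ is a set of points $Q=Q_1\sqcup Q_2\sqcup Q_3$ with $|Q_i|=q$, such that a line joining two points from different classes contains exactly one point of each class. The three points on such a line form a \emph{triple}.
\end{definition}

\begin{lemma}\label{lem:quotient}
Consider a quotient of order $q\ge2$ of a $3$-net. Attach to each block the product of the equations of its lines, and let $E$ be the span of these $3q$ forms. The forms are pairwise coprime, and they are the points of a dual net of order $q$ in $\PP(E)$. Moreover $\dim E\ge3$, and the rational map defined by $E$ has two-dimensional image.
\end{lemma}

\begin{proof}
Different blocks have no line in common. Let $A,B,C$ be the forms of the three blocks through a base point $p$. The curves $A$ and $B$ meet transversally in $s^2$ points, and $C$ vanishes at all of them. By Max Noether's theorem, $C$ lies in the pencil spanned by $A$ and $B$. Every member of this pencil vanishes at $p$, so the pencil contains no further block. This gives the dual net, and also $\dim E\ge3$.

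The rational map is defined at $p$, since the other blocks do not vanish there. Its fiber through $p$ is contained in the finite set $\{A=B=0\}$. Its image is therefore a surface.
\end{proof}

\subsection{Dual nets that are not planar}

We shall use the following standard consequence of the Kempf--Ness theorem \cite{KN} and of the stability criterion \cite[Theorem~11.2]{Do}; see also \cite{Ba,Fo}. Let $Q\subset\PP(E)$ be finite and let $\rho=\dim E$. Assume that every subspace of dimension $u$, with $0<u<\rho$, contains fewer than $u|Q|/\rho$ of the points. Then $E$ has a Hermitian inner product for which the orthogonal projections $P_x$ onto the points $x\in Q$ satisfy
\begin{equation}\label{eq:isotropic}
\sum_{x\in Q}P_x=\frac{|Q|}{\rho}\,\id_E .
\end{equation}
The next lemma is auxiliary. Its method, rescaling followed by a trace inequality, is that of the rank bounds in \cite{DSW}; compare also \cite{dBP}.

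\begin{lemma}\label{lem:rank}
Let $Q$ be a dual net of order $q\ge3$ spanning $\PP(E)$, with $\dim E\ge4$. Then $q=2m$ is even, and $E$ has a basis $e_1,\dots,e_4$ such that
\[
Q=\{[e_i-\zeta e_j]: i<j,\ \zeta^m=1\}.
\]
\end{lemma}

\begin{proof}
If $\dim E>5$, a general projection to a five-dimensional space preserves the hypotheses. It is thus enough to treat $\rho=\dim E\in\{4,5\}$ and to show along the way that $\rho=5$ is impossible.

Let $U\subsetneq E$ be a subspace. If $\PP(U)$ meets at most one class, it contains at most a third of $Q$. Otherwise it contains the same number $q'<q$ of points from each class. In that case, join a point of $Q_1$ outside $\PP(U)$ to the points of $Q_2$ inside. This yields $q'$ points of $Q_3$ outside, so $q'\le q/2$. The proportion of $Q$ in $\PP(U)$ is therefore at most $1/9$, $1/3$ or $1/2$, according as $\dim U$ is $1$, $2$ or at least $3$. Hence we may assume \eqref{eq:isotropic}.

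Put $M_i=\sum_{x\in Q_i}P_x$. Since $\tr M_i^2\ge q^2/\rho$, we have
\[
\sum_{i<j}\tr M_iM_j=\frac12\Bigl(\frac{9q^2}{\rho}-\sum_i\tr M_i^2\Bigr)\le\frac{3q^2}{\rho}.
\]
For a triple $x,y,z$, the operator $P_x+P_y+P_z$ has rank $2$ and trace $3$. Its square has trace at least $9/2$, that is,
\[
\tr P_xP_y+\tr P_yP_z+\tr P_xP_z\ge\frac34 .
\]
Summing over the $q^2$ triples gives $\rho=4$, with equality for every triple.

Let $\sigma_x=\id-2P_x$. Equality means that $P_x+P_y+P_z=\frac32\id$ on the span of the triple, so that $\sigma_x+\sigma_y+\sigma_z=0$ there. On this span, $\sigma_z^2=\id$ gives $\sigma_x\sigma_y+\sigma_y\sigma_x=-\id$, whence $\sigma_x\sigma_y\sigma_x=\sigma_z$. Thus $\sigma_x(y)=z$, and for $x\in Q_1$ the reflection $\sigma_x$ exchanges $Q_2$ and $Q_3$. It also preserves $Q_1$. Indeed, for a triple $x',y,z$ with $x'\in Q_1$,
\[
\sigma_x(x')=\sigma_x\sigma_y(z)=\sigma_{\sigma_x(y)}\bigl(\sigma_x(z)\bigr)\in Q_1 .
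\]

Let $W$ be the group generated by the $\sigma_x$. It is transitive on $Q$, and its action on the classes maps it onto the symmetric group $\mathfrak S_3$. Points from different classes are never orthogonal. Hence $W$ is irreducible, and an element fixing each point of $Q$ is a scalar of determinant $\pm1$. So $W$ is a finite irreducible reflection group of rank four, generated by one conjugacy class of reflections of order two.

By Shephard and Todd \cite{ST}, the irreducible groups of rank four are $G(m,p,4)$, $\mathfrak S_5$ and $G_{28},\dots,G_{32}$. The group $G_{28}=W(F_4)$ is not generated by one class of reflections, and $G_{32}$ has no reflection of order two. The groups $\mathfrak S_5$, $G_{29}$, $G_{30}$ and $G_{31}$ have no composition factor of order three, so they do not map onto $\mathfrak S_3$. In $G(m,p,4)$, a reflection is either diagonal or belongs to the single class with roots $e_i-\zeta e_j$, where $\zeta^m=1$. These $6m$ roots must be the points of $Q$.
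\end{proof}

\section{Completely reducible members of linear systems}

In this section $\Lambda$ is a linear system of dimension $r$ and degree $d$ on $\PP^n$, and $\Sigma=\Sigma(\Lambda)$. We construct in \S\ref{sec:resultant} a resultant that counts linear factors. It is used in \S\ref{sec:cutting} to cut down a subvariety not contained in $\Sigma$. The subvarieties contained in $\Sigma$ are described in \S\ref{sec:families}.

We shall repeatedly use the following fact. Let $Y$ be an irreducible variety, and consider a prime divisor in $Y\times\PP^n$ dominating $Y$. Its general fiber is reduced, and the components of its geometric generic fiber are Galois conjugate. Hence either all components of a general fiber are hyperplanes, or none is. In the second case we call the divisor \emph{curved}.

\subsection{A resultant that counts linear factors}\label{sec:resultant}

\begin{lemma}\label{lem:resultant}
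Let $\LL$ be a line bundle on a smooth irreducible variety $Y$, and let $G\in H^0(Y,\LL)\otimes S_e$ with $e\ge2$. Suppose that some $G_{y_0}$ is non-zero, reduced and without linear factor. Then there is a non-zero section $R\in H^0(Y,\LL^{6e-6})$ such that
\[
\ord_yR\ge\lambda(G_y)\qquad\text{for all }y\in Y.
\]
\end{lemma}

\begin{proof}
By Bertini's theorem, there is a plane on which $G_{y_0}$ remains reduced and without linear factor. Write $\overline G$ for the restriction of $G$ to this plane. A reduced plane curve without linear components has no component in common with its Hessian. We can thus choose a line $L$ in the plane on which $\overline G_{y_0}$ and $\Hess\overline G_{y_0}$ have no common zero.

Let $B_j$ be the space of forms of degree $j$ on $L$, with $B_j=0$ for $j<0$. Define $R(y)$ as the determinant of the Sylvester map
\begin{equation}\label{eq:sylvester}
B_{3e-7}\oplus B_{e-1}\longrightarrow B_{4e-7},\qquad
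(a,b)\longmapsto a\,\overline G_y|_L+b\,(\Hess\overline G_y)|_L .
\end{equation}
This determinant is homogeneous of degree $(3e-6)+3e$ in the coefficients of $G_y$. It is therefore a section of $\LL^{6e-6}$, and $R(y_0)\ne0$.

Now fix $y$, and let $D$ be a product of $\lambda(G_y)$ linear forms dividing $G_y$. We claim that $\overline D$ divides $\Hess\overline G_y$. This is clear if $\overline G_y=0$. Otherwise, suppose that $x_0^k$ divides $\overline G_y$ in suitable coordinates $x_0,x_1,x_2$. Then $x_0^k$ divides the four entries $\partial_i\partial_j\overline G_y$ with $i,j\in\{1,2\}$. Every term of the Hessian determinant contains one of these entries, which proves the claim.

The image of \eqref{eq:sylvester} thus consists of multiples of $D|_L$. Its codimension is at least $\lambda(G_y)$; if $D|_L=0$ this holds because $4e-6\ge e$. A determinant vanishes to order at least the corank of its matrix, and the lemma follows.
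\end{proof}

\subsection{Subvarieties not contained in $\Sigma$}\label{sec:cutting}

\begin{proposition}\label{prop:curve}
An irreducible curve $T\subseteq\Lambda$ of degree $\delta$ that is not contained in $\Sigma$ meets $\Sigma$ in at most $6\delta-1$ points.
\end{proposition}

\begin{proof}
Let $Y$ be the normalization of $T$. The universal hypersurface in $Y\times\PP^n$ has a curved component. It is the zero locus of some $G\in H^0(Y,\LL)\otimes S_e$ with $e\ge2$. Restricting to $Y\times\{x\}$ for general $x$ shows that $\deg\LL\le\delta$. If $y$ lies over $\Sigma$, then $G_y$ divides a non-zero completely reducible form, so $\lambda(G_y)=e$. By Lemma~\ref{lem:resultant}, there are at most $(6e-6)\delta/e<6\delta$ such points.
\end{proof}

In higher dimension we pass to a projective space by taking a norm. Complete reducibility is lost in the process, but a fixed proportion of linear factors survives.

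\begin{proposition}\label{prop:cut}
Let $T\subseteq\Lambda$ be an irreducible closed subvariety of dimension $m\ge1$ and degree $\delta$, not contained in $\Sigma$. Then $\Sigma\cap T$ lies on a hypersurface of degree at most $6m\delta^2$ that does not contain $T$.
\end{proposition}

\begin{proof}
Let $\widehat T$ be the affine cone over $T$, and write $F_t\in S_d$ for the form given by $t\in\widehat T$. Choose a finite linear projection $\pi\colon\widehat T\to\C^{m+1}$; it has degree $\delta$. The norm of $F$ is a polynomial $G(u,x)$, homogeneous of degree $\delta$ in $u$, and for general $u$
\[
G_u=\prod_{t\in\pi^{-1}(u)}F_t .
\]
Let $G_1,\dots,G_l$ be the curved irreducible factors of $G$, repeated according to multiplicity, and let $(\delta_i,e_i)$ be their bidegrees. For general $t$, let $D_t$ be the product of the non-linear irreducible factors of $F_t$, with their multiplicities. Its degree $e$ does not depend on $t$, and $e\ge2$ because $T\not\subseteq\Sigma$. Comparing non-linear factors in the norm, we find that $D_t$ divides $\prod_iG_i(\pi(t),\cdot)$ and that
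\begin{equation}\label{eq:bidegrees}
\sum_i\delta_i\le\delta,\qquad\sum_ie_i=e\delta .
\end{equation}

Let $t_0\ne0$ represent a point of $\Sigma\cap T$, and put $u_0=\pi(t_0)$. Approach $t_0$ by general points $t$. Along a subsequence, the classes $[D_t]$ converge to some $[D]\in\PP(S_e)$. Divisibility is a closed condition, so $D$ divides both $F_{t_0}$ and $\prod_iG_i(u_0,\cdot)$. The first divisibility shows that $D$ is completely reducible. The second, together with \eqref{eq:bidegrees}, then gives an index $i$ with
\begin{equation}\label{eq:fraction}
\lambda\bigl(G_i(u_0,\cdot)\bigr)\ge e_i/\delta .
\end{equation}
By our convention on $\lambda$, this also holds when some $G_i(u_0,\cdot)$ is zero.

Let $Z_i\subseteq\PP^m$ be the set of points $[u_0]$ satisfying \eqref{eq:fraction}. Lemma~\ref{lem:resultant} provides a non-zero form of degree $(6e_i-6)\delta_i$ vanishing to order at least $e_i/\delta$ along $Z_i$. By Theorem~\ref{thm:WS}, some non-zero form of degree at most $6m\delta_i\delta$ vanishes on $Z_i$. Multiply these forms, pull the product back by $\pi$, and use \eqref{eq:bidegrees}.
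\end{proof}

\subsection{Subvarieties contained in $\Sigma$}\label{sec:families}

\begin{proof}[Proof of Theorem~\ref{thm:bezout}]
(1) Put $\delta_r=1$ and $\delta_{m-1}=6m\delta_m^3$. We construct closed sets $X_r=\Lambda,X_{r-1},\dots,X_0$, where $X_m$ is empty or of pure dimension $m$, and has degree at most $\delta_m$. Given $X_m$, intersect each of its components not contained in $\Sigma$ with the hypersurface from Proposition~\ref{prop:cut}. Let $X_{m-1}$ be the union of these intersections. B\'ezout's theorem gives the degree bound.

By construction, $\Sigma$ is the union of those components of the various $X_m$ that it contains. Since $\delta_{r-j}\le(6r)^{(3^j-1)/2}$, their degrees add up to at most $\sum_m\delta_m\le(6r)^{3^r}$.

\smallskip
(2) Apply Lemma~\ref{lem:resultant} to the universal form on $Y=\Lambda$. We obtain a non-zero form of degree $6d-6$ vanishing to order at least $d$ along $\Sigma$. By Theorem~\ref{thm:WS}, the set $\Sigma$ lies on a hypersurface of degree at most $r(6d-6)/d-1<6r-1$.

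\smallskip
(3) We may assume that $m=\dim T\ge1$. Over an algebraic closure of $\C(T)$, the generic member of $T$ is a sum of hyperplanes. Each Galois orbit of these hyperplanes defines an irreducible subvariety
\[
Y_i\subseteq T\times\Pd^n .
\]
For $(t,H)\in Y_i$, the hyperplane $H$ is a component of the member $t$. Hence $Y_i\to T$ is finite. Let $N_i$ be its degree, and let $\mu_i$ be the multiplicity of the corresponding hyperplanes in the generic member. Denote by $h$ and $\eta$ the hyperplane classes of $\Lambda$ and $\Pd^n$. On $Y_i$, the class $h$ is ample and $\eta$ is nef. Set $a_i=\eta\cdot h^{m-1}\cdot Y_i\ge0$.

Choose an irreducible projective variety $\widetilde T$, generically finite over $T$, on which the member splits as $H_1+\dots+H_d$ for morphisms $H_j\colon\widetilde T\to\Pd^n$. Multiplication of linear forms is multilinear, so $h=\sum_jH_j^*\eta$ on $\widetilde T$. Intersecting with $h^{m-1}$ and dividing by the degree of $\widetilde T\to T$, we get
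\begin{equation}\label{eq:sum}
\sum_i\mu_ia_i=\delta .
\end{equation}

We sort the $Y_i$ by the dimension of their image in $\Pd^n$. Those mapping to points make up the divisor $F_T$.

Suppose that $Y_i$ maps onto a curve $\Delta_i$. A general hyperplane section of $\Delta_i$ pulls back to $\deg\Delta_i$ disjoint non-empty divisors on $Y_i$, so $a_i\ge\deg\Delta_i$. By \eqref{eq:sum}, the union $\Delta_T$ of these curves has degree at most $\delta$.

Finally, suppose that the image of $Y_i$ has dimension at least two, which requires $m\ge2$. Then $\eta^2\cdot h^{m-2}\cdot Y_i\ge1$, and the Hodge index inequality gives
\[
a_i^2\ge(\eta^2\cdot h^{m-2}\cdot Y_i)(h^m\cdot Y_i)\ge N_i\delta .
\]
The number of hyperplanes of this third kind is therefore $\sum\mu_iN_i\le\sum\mu_ia_i^2/\delta\le\delta$, again by \eqref{eq:sum}. The splitting $H_1+\dots+H_d$ is valid at every point of $\widetilde T$, so this description applies to every member of $T$.
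\end{proof}

\section{Morphisms to the plane and quotients of nets}

\subsection{Morphisms to the plane}

\begin{proof}[Proof of Theorem~\ref{thm:morphisms}]
(1) By Bertini's theorem, the general member of $\Lambda$ is reduced and irreducible. Theorem~\ref{thm:bezout}(2) places $\Sigma(\Lambda)$ on a curve of degree at most $10$. Let $\Gamma$ be the union of those components of this curve that lie in $\Sigma(\Lambda)$. By Proposition~\ref{prop:curve}, the other components carry at most $59$ points of $\Sigma(\Lambda)$.

Let $k=\deg\Gamma$, and let $x\in\PP^n$ be general. Then $\varphi$ is a submersion at $x$, and exactly $k$ lines belonging to $\Gamma$ pass through $\varphi(x)$. Their preimages are completely reducible and smooth at $x$. Near $x$ they are therefore $k$ distinct hyperplanes $H_1(x),\dots,H_k(x)$.

To bound $k$ we use the classical rigidity argument for linear $4$-webs. Restrict $\varphi$ to a general plane. The restriction $\psi$ is still dominant, and it is defined by coprime forms of degree $d$. In affine coordinates, consider the binary cubic
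\[
c_x(v)=\det\bigl(D\psi_x(v),\,D^2\psi_x(v,v)\bigr).
\]
It vanishes in the direction of any line through $x$ that $\psi$ maps into a line. If $k\ge4$, then $c_x=0$ for general $x$, so $\psi$ maps a general line into a line. As $\psi$ is locally biholomorphic at $x$, the preimage of a general line then contains a line. But this preimage is irreducible of degree $d\ge2$, by Bertini's theorem. Hence $k\le3$.

\smallskip
(2) Let $\Delta$ be the union of the curves $\Delta_T$ of Theorem~\ref{thm:bezout}(3), taken over the components $T$ of $\Gamma$. Its degree is at most $k$. A general point $x$ lies on none of the divisors $F_T$, so $H_1(x),\dots,H_k(x)$ belong to $\Delta$. Thus $\deg\Delta=k$, and these $k$ points form the general hyperplane section of $\Delta$.

The image $\varphi(H_i(x))$ is dense in a line belonging to $\Gamma$, and this defines $g$. If $k\ge2$, then $\varphi(x)$ is the common point of the distinct lines $g(H_i(x))$.

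\smallskip
(3) The three hyperplanes $H_i(x)$ contain the germ at $x$ of the fiber of $\varphi$, which has codimension two. They are thus collinear points of $\Pd^n$. We deduce that $\Delta$ is planar.

If $\Delta$ is irreducible, this holds because a twisted cubic has no three collinear points. If $\Delta$ is the union of a smooth conic and a line, then the general point of the line is collinear with two points of the conic, so it lies in their plane. Suppose that $\Delta$ consists of three lines $L_i\ni H_i(x)$. Move $x$ inside $H_1(x)$. Then $H_2(x)$ and $H_3(x)$ both move, and $H_3(x)$ stays in the plane spanned by $H_1(x)$ and $L_2$. So $L_2$ and $L_3$ span a plane, and this plane contains the general point of $L_1$.

Let $\Pi$ be the plane of $\Delta$. By (2), the point $\varphi(x)$ depends only on the line in $\Pi$ formed by the hyperplanes through $x$. This gives the factorization through a linear projection. The three lines $g(H_i(x))$ pass through $\varphi(x)$, so they are collinear points of $\Gamma$.

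The last assertion of the theorem follows from (1) and \eqref{eq:BinSigma}.
\end{proof}

\subsection{Dual nets that lie almost on a cubic}

For a dual net, the exceptional points in Theorem~\ref{thm:morphisms} can be removed. The argument is a count of representations, of the kind familiar from the study of sets almost closed under addition.

\begin{lemma}\label{lem:almost}
Let $Q$ be a dual net of order $q\ge250$ in a plane. Let $\Gamma$ be a reduced curve of degree at most three containing all but at most $59$ points of $Q$. Then $Q\subset\Gamma$, and every line contained in $\Gamma$ carries more than three points of $Q$.
\end{lemma}

\begin{proof}
Call a point of $Q$ \emph{bad} if it lies off $\Gamma$, is singular on $\Gamma$, or lies on a line in $\Gamma$ carrying at most three points of $Q$. Call it \emph{good} otherwise. There are at most $K=59+3+9=71$ bad points.

A line through two good points from different classes carries exactly three points of $Q$, so it is not contained in $\Gamma$. At most $Kq<q^2$ triples contain a bad point. Hence some triple consists of good points, and $\Gamma$ is a cubic. The line of this triple meets $\Gamma$ in no other point. Every line in $\Gamma$ therefore contains a good point, which proves the second assertion.

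By Riemann--Roch, the smooth points of the reduced cubic $\Gamma$ embed in $\Pic(\Gamma)$. Let $h$ be the class of a line. If $y$ and $z$ are good points from different classes, then $h-y-z$ is the residual intersection of the line $yz$ with $\Gamma$, and it is a smooth point. In particular, a triple of good points has sum $h$.

Suppose that some $x_0\in Q$ lies off $\Gamma$, say $x_0\in Q_1$. There are at least $q-K$ triples $x_0,y,z$ with $y\in Q_2$ and $z\in Q_3$ good. Their lines meet only at $x_0$, so the points $h-y-z$ are distinct. None of these points belongs to $Q_1$.

Fix one such pair $y,z$, and choose good points $x\in Q_1$ and $z_1\in Q_3$ forming a triple with $y$. For $z'\in Q_3$, define $y'$, $x'$ and $y''$ in turn by requiring that
\[
(x,y',z'),\qquad(x',y',z),\qquad(x',y'',z_1)
\]
be triples. Each of $y',x',y''$ depends bijectively on $z'$. So the points $z',y',x',y''$ are all good for at least $q-2K$ choices of $z'$. For these choices,
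\[
y''=y'+z-z_1=(h-x-z_1)+z-z'=y+z-z' .
\]
Thus $h-y''-z'=h-y-z$ is not a point of $Q_1$, and the third point of the triple through $y''$ and $z'$ is bad.

Letting $y,z$ vary, we obtain at least $(q-K)(q-2K)$ distinct triples containing a bad point. Hence $(q-K)(q-2K)\le Kq$. This gives $q\le(2+\sqrt2)K<250$, a contradiction.
\end{proof}

\subsection{Nets with a large quotient}

\begin{proof}[Proof of Theorem~\ref{thm:nets}]
Let the quotient have order $q\ge250$ and blocks of size $s\ge2$. By Lemma~\ref{lem:quotient}, the blocks form a dual net $Q$ spanning a linear system $\Lambda=\PP(E)$ of plane curves of degree $s$. This system has no fixed part, and $Q\subseteq\Sigma(\Lambda)$.

\smallskip
\noindent\emph{Case $\dim E=3$.} The map defined by $\Lambda$ is dominant, so Theorem~\ref{thm:morphisms} and Lemma~\ref{lem:almost} apply. They show that $Q$ lies on a cubic $\Gamma\subseteq\Sigma(\Lambda)$.

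Let $T$ be a component of $\Gamma$. Either $T$ spans $\Lambda$, or it is a line containing two points of $Q$, which are coprime forms. In both cases $F_T=0$. By Theorem~\ref{thm:bezout}(3), every line of the net belongs to the union of the curves $\Delta_T$, which has degree at most three. The net is algebraic.

\smallskip
\noindent\emph{Case $\dim E\ge4$.} By Lemma~\ref{lem:rank}, there is a basis $e_1,\dots,e_4$ of $E$ such that the blocks are the forms $e_i-\zeta e_j$ with $\zeta^m=1$, where $m=q/2\ge125$. Let $T_{ij}$ be the pencil spanned by $e_i$ and $e_j$.

The pencil $T_{ij}$ contains more than three points of $Q$, so these belong to a single class. For $\{i,j,k,l\}=\{1,2,3,4\}$, a line joining a point of $Q\cap T_{ij}$ to a point of $Q\cap T_{kl}$ contains no third point of $Q$. Hence the three classes of $Q$ are the three sets $Q\cap(T_{ij}\cup T_{kl})$.

Since $m>5$, Proposition~\ref{prop:curve} gives $T_{ij}\subseteq\Sigma(\Lambda)$. This pencil contains coprime forms, so it has no fixed part. By Theorem~\ref{thm:bezout}(3), all lines in all its members pass through a single point $o_{ij}$. For distinct $i,j,k$ we have $o_{ij}\ne o_{ik}$, since otherwise this point would be a base point lying on several lines of one class.

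The form $e_i$ belongs to both $T_{ij}$ and $T_{ik}$. It is therefore completely reducible, and each of its linear factors vanishes at $o_{ij}$ and at $o_{ik}$. So $e_i=\ell_i^s$ for a linear form $\ell_i$. Multiplying the blocks in each class gives the equations \eqref{eq:tetra} with $N=ms$. The net is tetrahedral.
\end{proof}

\end{document}
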